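# A short proof of the balanced embedding theorem for degenerating abelian varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Zhang state that theta functions of large level $k$ give a fibrewise balanced embedding of the Alexeev–Nakamura degeneration of abelian varieties. We give an elementary treatment for all $k\ge3$. Balance follows from two changes of variable, on smooth and singular fibres alike. The embedding of the central fibre follows from one identity and one inequality.

The statement needs a correction in dimensions $n\ge5$, where the normal model sometimes fails to embed. We prove it in every case in which it is true, and in all dimensions for the unnormalized model.

## 1. Statement and background

### The family

Let $M\cong\mathbb Z^n$ be a lattice, $T=\operatorname{Hom}(M,\mathbb C^*)$ and $\Delta=\{|t|<1\}$. Let $Z$ be a positive definite integral symmetric form on $M$, and put $q(y)=\frac12Z(y,y)$. Let $\varphi:M_{\mathbb R}\to\mathbb R$ be the lower convex hull of the points $(m,q(m))$, $m\in M$. Its maximal domains of linearity are the *Delaunay cells*.

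As in [WZ], assume that $\varphi$ has integral slopes, which holds after replacing $Z$ by a multiple. Then $q(M)\subset\mathbb Z$. Put
$$\xi_m=t^{q(m)}z^m\qquad(m\in M,\ z\in T).$$

Let $\widetilde{\mathcal Y}$ be the part over $\Delta$ of $\operatorname{Proj}\mathbb C[t][\xi_m e:m\in M]$, where $e$ is an indeterminate of degree one. Let $\widetilde{\mathcal X}$ be its normalization. This is the part over $\Delta$ of the toric variety of the polyhedron $P=\{(y,r):r\ge\varphi(y)\}$.

Both spaces are covered by the charts $U_c=\{\xi_c\ne0\}$, $c\in M$, and have fibre $T$ over $t\neq0$. The ring of $U_0\subset\widetilde{\mathcal Y}$ is
$$A=\mathbb C[t,\xi_m:m\in M].$$
The ring of $U_0\subset\widetilde{\mathcal X}$ is its integral closure $\bar A$, spanned by the monomials $t^rz^m$ with $(m,r)\in\mathbb R_{\ge0}P$.

Each $u\in T$ acts on both spaces by $z\mapsto uz$. Each $\gamma\in M$ acts by $\tau_\gamma:z^m\mapsto t^{Z(\gamma,m)}z^m$. These actions commute and fix $t$, and
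$$u^*\xi_m=u^m\xi_m,\qquad \tau_\gamma^*\xi_m=\xi_{m+\gamma}/\xi_\gamma. \tag{1}$$

We take Mumford's construction [M, AN] as given, since it defines the objects in the theorem: $kM$ acts freely and properly discontinuously, and the quotients
$$\mathcal X=\widetilde{\mathcal X}/kM,\qquad \mathcal Y=\widetilde{\mathcal Y}/kM$$
are proper over $\Delta$. These properties pass from $\widetilde{\mathcal X}$ to $\widetilde{\mathcal Y}$ because normalization is finite, surjective and equivariant. The family in [WZ] is $\mathcal X$, and $X_t=Y_t$ for $t\ne0$.

The theta functions and the theta map are
$$\theta_a=\sum_{m\equiv a\ (kM)}\xi_m\quad(a\in M/kM),\qquad \Phi=[\theta_a]_a\in\mathbb P^{k^n-1}.$$
For a fibre $W$ of either family, put
$$H_{ab}=\int_W\frac{\theta_a\bar\theta_b}{\sum_c|\theta_c|^2}\,\Phi^*\omega_{FS}^n ,$$
counting components with multiplicity. The trace of $H$ is the volume of $W$. So $\Phi|_W$ is *balanced* exactly when $H$ is a scalar matrix.

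**Theorem.** *Let $k\ge3$.*

* **(a)** *The map $\Phi$ is holomorphic on $\mathcal X$ and on $\mathcal Y$. It is balanced on every fibre of both families, including $t=0$.*
* **(b)** *The map $(\Phi,t):\mathcal Y\to\mathbb P^{k^n-1}\times\Delta$ is a closed embedding.*
* **(c)** *If $A=\bar A$, then $\mathcal X=\mathcal Y$, so $\Phi$ is a relative balanced embedding of $\mathcal X$. If $A\neq\bar A$, then $\Phi|_{X_0}$ is not an embedding.*
* **(d)** *If $n\le4$, then $A=\bar A$. For each $n\ge5$ there is a form $Z$ such that $\Phi|_{X_0}$ is not injective for any $k\ge 3$.*

The main theorem of Wang and Zhang [WZ, Theorem 2.1] asserts that $\Phi$ is a relative balanced embedding of $\mathcal X$ for $k\gg1$. By (d), the word "embedding" there is not always correct. Part (a) proves their balance assertion without exception. Part (c) proves their whole assertion whenever it is true, and (b) repairs it in the remaining cases.

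The bound $k\ge3$ is sharp, since $\theta_a(z^{-1})=\theta_a(z)$ for $k\le2$.

### Previous work

Balance of the smooth fibres is due to Nohara [No] and Wang–Yu [WY]. Wang and Zhang [WZ, §4] prove it using a Hermitian metric, its transformation law from [WY], and irreducibility of the Heisenberg representation. They reach $t=0$ by a limit argument with the moment map on the Chow variety. Their appendix gives an abstract symmetry criterion for a variety that is already embedded. The use of this symmetry for stability goes back to Kempf [K]. Goto [G] has recently applied the theorem over the punctured disc.

The embedding property is not proved in [WZ]. For $t\neq0$ it is Lefschetz's theorem [BL, §4.5]. For $Y_0$ and $k\ge3$ it is a theorem of Nakamura [N1, Theorem 6.3], who also notes that the theta map on the normal model has the unnormalized model as its image [N2, §2].

Alexeev and Nakamura [AN, §1] quote from Voronoi's memoirs the lattice statement that gives $A=\bar A$ for $n\le4$. They also record that it fails in dimension five.

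### What is new

The contribution is a short, complete proof, together with the correction to [WZ]. The statement could be assembled from the results above, but the proof below invokes none of them.

* **Balance (§2)** keeps the symmetry idea of [WZ] and applies it directly to the integral on each fibre. It needs no auxiliary metric, representation theory, Chow variety, moment map or limit.
* **The central fibre (§3)** is embedded because, modulo $t$, the theta functions are exactly the generators of $A$. This uses no Delaunay cells, strata or cohomology. The idea of separating short vectors modulo $k$ is in the spirit of [AN, N1].
* **The smooth fibres (§4)** are handled by Lefschetz's classical product trick, finished by comparing Laurent coefficients.
* **The case $n\le4$ (§5)** follows from a short exchange argument, with no classification of lattices.

## 2. Balance

Sections 3 and 4 show that the $\theta_a$ have no common zero. Let $W$ be any fibre, and take $u\in T$ with $u^k=1$ and $\gamma\in M$. Then $u$ and $\tau_\gamma$ induce automorphisms of $W$. By (1), they change $[\theta_a]_a$ into
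$$[u^a\theta_a]_a\qquad\text{and}\qquad[\theta_{a+\gamma}]_a .$$
Both coordinate changes are unitary, so they preserve $\omega_{FS}$. Changing variables in the integral gives
$$H_{ab}=u^{a-b}H_{ab},\qquad H_{aa}=H_{a+\gamma,a+\gamma}.$$
If $a\ne b$, we can choose $u$ with $u^{a-b}\ne1$, so $H_{ab}=0$. The second identity says that the diagonal entries are equal. Hence $H$ is scalar. ∎

## 3. The central fibre

Let
$$S=\{v\in M:\ Z(v,\gamma)\le Z(\gamma,\gamma)\text{ for all }\gamma\in M\}.$$
Clearly $0\in S$ and $S=-S$.

**Lemma.**

1. *If $m\notin S$, then $\xi_m\in tA$. Moreover $A=\mathbb C[t,\xi_v:v\in S]$.*
2. *If $k\ge3$, distinct elements of $S$ are incongruent modulo $kM$.*

*Proof.* If $m\notin S$, then $d=Z(\gamma,m-\gamma)>0$ for some $\gamma\in M$. Since $q(m)=q(\gamma)+q(m-\gamma)+d$, we have
$$\xi_m=t^d\,\xi_\gamma\,\xi_{m-\gamma}.$$
This identity and induction on $q(m)$ prove the first part.

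If $v,v'\in S$ and $v-v'=k\gamma$, then
$$kZ(\gamma,\gamma)=Z(v,\gamma)+Z(v',-\gamma)\le2Z(\gamma,\gamma),$$
so $\gamma=0$. ∎

**Convergence.** By the Lemma, $S$ is finite and generates $M$. So each $m$ is a sum of $O(|m|)$ elements $v_i\in S$, and
$$\xi_m=t^{\,q(m)-O(|m|)}\prod_i\xi_{v_i}.$$
Apart from finitely many terms, $\theta_a$ is therefore $t$ times a power series converging locally uniformly on the ambient space $\Delta\times\mathbb C^S$ of $U_0\subset\widetilde{\mathcal Y}$. Thus $\theta_a$ is holomorphic and may be reduced modulo $t$ term by term.

**Proof that $\Phi$ embeds $Y_0$.** Let $V_c$ be the central fibre of $U_c\subset\widetilde{\mathcal Y}$, with its possibly nonreduced structure. By the Lemma, on $V_0$ we have
$$\theta_v=\xi_v\quad(v\in S),\qquad\text{and all other }\theta_a\text{ vanish}. \tag{2}$$
In particular $\theta_0=1$ on $V_0$, and each theta series has at most one nonzero term there. By translation, at every point of $\widetilde Y_0$ the $\theta_a$ do not all vanish, and each has at most one nonzero term.

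It follows that $\{\theta_0\ne0\}\subset\widetilde Y_0$ is the disjoint union of the $V_c$ with $c\in kM$. So in the quotient $Y_0$, the preimage of the affine chart $\{x_0\neq0\}\subset\mathbb P^{k^n-1}$ is a copy of $V_0$.

By (2), the map from $V_0$ to this chart is given by the generators $\xi_v$ of its coordinate ring $A/tA$. It is therefore a closed embedding. Translation gives the same for every chart $\{x_a\ne0\}$, and these charts cover projective space. ∎

## 4. The smooth fibres

Fix $t\ne0$ and put
$$\Theta(z)=\sum_m t^{kq(m)}z^m,\qquad G=\{(u_1,\dots,u_k)\in T^k:u_1\cdots u_k=1\}.$$
For $(u_i)\in G$ let $F(z)=\prod_i\Theta(zu_i)$. Since $\tau_{k\gamma}^*\Theta=t^{-kq(\gamma)}z^{-\gamma}\Theta$, we have $\tau_{k\gamma}^*F=F/\xi_{k\gamma}$. By (1), the coefficients in the Laurent expansion $F=\sum c_m\xi_m$ are $kM$-periodic. So **$F$ is a linear combination of the $\theta_a$.**

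For a given $z$, a general point of $G$ has $F(z)\ne0$. Hence the $\theta_a$ have no common zero.

We use the following observation twice.

> If $\alpha$ is a meromorphic $1$-form on $T$ and $\sum_i\alpha(u_i)=0$ on $G$, then $\alpha=\sum_j\gamma_j\,dz_j/z_j$ with constants $\gamma_j$.

Indeed, contract with $(D,-D,0,\dots,0)$, where $D$ is an invariant vector field. This gives $\alpha(D)(u_1)=\alpha(D)(u_2)$. Since $k\ge3$, the points $u_1,u_2$ vary independently, so $\alpha(D)$ is constant.

**Injectivity.** Suppose $\theta_a(z')=\lambda\theta_a(z)$ for all $a$. Then $f(u)=\Theta(z'u)/\Theta(zu)$ satisfies $\prod_i f(u_i)=\lambda$ on $G$. Apply the observation to $df/f$. As $f$ is single-valued, $f=cu^\gamma$ with $\gamma\in M$.

Comparing coefficients of $u^{m+\gamma}$ in $\Theta(z'u)=cu^\gamma\Theta(zu)$ gives
$$t^{kq(m+\gamma)}z'^{\,m+\gamma}=c\,t^{kq(m)}z^m .$$
Dividing by the case $m=0$ gives $z^m=t^{Z(k\gamma,m)}z'^{\,m}$. So $z$ and $z'$ are the same point of $Y_t$.

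**Immersivity.** Suppose an invariant vector field $D$ satisfies $D\theta_a(z)=\lambda\theta_a(z)$ for all $a$, at some point $z$. Then $g(u)=(D\Theta/\Theta)(zu)$ satisfies $\sum_i g(u_i)=\lambda$ on $G$. Apply the observation to $dg$. As $g$ is single-valued, it is a constant $c$.

Comparing coefficients in $D\Theta=c\,\Theta$ gives $\langle D,m\rangle=c$ for all $m$. So $D=0$. ∎

**Proof of (a), (b) and (c).** Part (a) is now complete, since $\Phi$ on $\mathcal X$ is pulled back from $\mathcal Y$.

A proper map over $\Delta$ that embeds every fibre is a closed embedding. Indeed it is injective, and it is injective on Zariski tangent spaces because a vector killed by $dt$ is tangent to a fibre. This proves (b) and the first half of (c).

If $\Phi|_{X_0}$ is an embedding, the same criterion applies to $\mathcal X$. Then $\mathcal X\to\mathcal Y$ is a surjective closed embedding onto a reduced space, hence an isomorphism. So $A=\bar A$. ∎

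## 5. Proof of (d)

### Dimension at most four

Let $t^rz^m\in\bar A$. Then $r\ge h\varphi(m/h)$ for some integer $h\ge1$. Choose a Delaunay cell $\sigma$ containing $m/h$. Let $f$ be $q$ minus the affine function that agrees with $\varphi$ on $\sigma$. Then $f\ge0$ on $M$, and its zero set $E\subset M$ is the vertex set of $\sigma$.

It suffices to write $m=v_1+\dots+v_h$ with $v_i\in E$. For then $\sum q(v_i)=h\varphi(m/h)\le r$, so $t^rz^m$ is $\prod\xi_{v_i}$ times a nonnegative power of $t$.

Fix a real linear form $\ell$ that is injective on $M$. Choose a vertex $\lambda$ of the nonempty polytope
$$\Big\{\lambda\in\mathbb R_{\ge0}^E:\ \sum\lambda_v=h,\ \ \sum\lambda_vv=m\Big\}$$
that minimizes $\sum\lambda_v\ell(v)^2$. Being a vertex, $\lambda$ has at most $n+1\le5$ nonzero entries. We claim that they are integers.

Suppose not. The two vectors of fractional parts $(\{\lambda_v\})$ and $(\{-\lambda_v\})$ have positive integer sums, and these sums total at most $5$. So one of the vectors, call it $\mu$, has sum $1$ or $2$. Also $p=\sum\mu_vv$ lies in $M$, every $\mu_v<1$, and $\operatorname{supp}\mu\subset\operatorname{supp}\lambda$.

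*If the sum is $1$,* strict convexity gives $f(p)<\sum\mu_vf(v)=0$, which is impossible.

*If the sum is $2$,* then $\mu$ has barycentre $p/2$ and at least three points in its support. The function $v\mapsto f(p-v)-f(v)$ is affine and vanishes at $p/2$. Hence
$$\sum\mu_vf(p-v)=\sum\mu_vf(v)=0,$$
so $p-v\in E$ for every $v\in\operatorname{supp}\mu$.

Choose $w\in\operatorname{supp}\mu$ minimizing $\ell(w-p/2)^2$. This function takes each value at most twice on $M$, so it is not constant on $\operatorname{supp}\mu$. Therefore
$$\ell(w)^2+\ell(p-w)^2-\sum\mu_v\ell(v)^2=2\ell(w-p/2)^2-\sum\mu_v\ell(v-p/2)^2<0 .$$
For small $\varepsilon>0$, the vector $\lambda+\varepsilon(\delta_w+\delta_{p-w}-\mu)$ lies in the polytope and has a smaller value than $\lambda$. This contradiction proves the claim, so $A=\bar A$. ∎

### Dimension at least five

We use Coxeter's lattice $A_5^2$, which is known to have a Delaunay simplex of relative volume two (see the account of Ryshkov's work in [ER, §3]). Put
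$$L=\Big\{x\in\mathbb Z^6\cup(\mathbb Z+\tfrac12)^6:\ \sum x_i=0\Big\},\qquad M=L\oplus\mathbb Z^{n-5}.$$
Let $Z$ be a sufficiently divisible multiple of the standard inner product. For $(x,y)\in M$ consider
$$|x+e_1|^2-1+\sum_j(y_j^2-y_j).$$
This is a positive multiple of $q$ plus a linear function.

The vector $x+e_1$ has coordinate sum $1$. If it is half-integral, its squared length is at least $3/2$. If it is integral, its squared length is at least $1$, with equality only at $e_1,\dots,e_6$. So the function is nonnegative on $M$, and its zero set is
$$E=\{e_i-e_1:1\le i\le6\}\times\{0,1\}^{n-5}.$$
Thus $E$ is the vertex set of an $n$-dimensional Delaunay cell $\sigma$.

Let $O$ be the open orbit in the component of $\widetilde X_0$ belonging to $\sigma$. The torus $T$ acts freely on $O$, because $\varphi|_\sigma$ has integral slope. The orbit $O$ injects into $X_0$, because no nonzero translation preserves $\sigma$. On $O$, the only nonzero $\xi_m$ are those with $m\in E$.

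Define $u\in T$ by $u^{(x,y)}=(-1)^{2x_1}$. Then $u\ne1$, since $\frac12(1,1,1,-1,-1,-1)\in L$. But $u^m=1$ for all $m\in E$. So for every $k\ge3$ and every $o\in O$, the distinct points $o$ and $uo$ have the same image under $\Phi$. ∎

## 6. The companion theorem

For completeness we also prove [WZ, Theorem 2.2]. Let $\mathrm{MA}(\varphi)$ assign to a Borel set the volume of its set of subgradients. Let $\chi_k:M_{\mathbb R}/M\to M_{\mathbb R}/kM$ be multiplication by $k$.

**Proposition.** *On $M_{\mathbb R}/kM$ we have $\mathrm{MA}(\varphi)=\det Z\cdot\sum_{m\in M/kM}\delta_m$. As $k\to\infty$, the periodic function $k^{-2}\varphi(ky)-q(y)$ tends uniformly to $0$, and $k^{-n}\chi_k^*\mathrm{MA}(\varphi)$ tends weakly to $\det Z\,dy$.*

*Proof.* We have $q(m)-Z(x,m)=q(m-x)-q(x)$. So $Z(x,\cdot)$ is a subgradient of $\varphi$ exactly on the convex hull of the lattice points nearest to $x$. Almost every $x$ has a unique nearest lattice point. Hence $\mathrm{MA}(\varphi)$ is concentrated on $M$.

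Its mass at $m$ is the volume of the image under $Z$ of the Voronoi cell of $m$. That cell is a fundamental domain for $M$, so the mass is $\det Z$.

The limits follow as in [WZ]. The function $\varphi-q$ is continuous and $M$-periodic, so
$$k^{-2}\varphi(ky)-q(y)=k^{-2}(\varphi-q)(ky)=O(k^{-2}).$$
The weak limit is the convergence of Riemann sums. ∎
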